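\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{All or Nothing? The Price of Anarchy of Simultaneous First-Price Auctions with Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how inefficient simultaneous first-price auctions can be when the items are complements. With $m$ items and arbitrary monotone valuations, the Price of Anarchy (PoA) was known to lie between $\Omega(\sqrt m)$ and $2m$.

We first show that it is at least $m$. Two identical bidders suffice, with complete information and any tie-breaking rule. In our equilibria each bidder places one high bid on a secret item, and the other cannot profit from searching for it.

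We then prove that every Bayes--Nash equilibrium with independent valuations is within a factor $m+O(m^{3/4})$ of the optimum. The PoA is therefore $(1+o(1))m$. No smoothness argument can give this bound.

Finally, we consider complements of size at most $k$, the class MPH-$k$, where the known bounds were $k-1+1/k$ and $2k$. Here the leading constant is different: we construct equilibria that lose a factor $2k-O(\sqrt k)$.
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{Price of Anarchy} (PoA) of an auction compares the optimal welfare with the welfare of its worst equilibrium. For the sale of several items, the basic format is the simultaneous first-price auction: each item goes to its highest bidder, who pays her bid.

Without complements, the PoA of this format is known exactly. It is $e/(e-1)$ for submodular valuations and $2$ for subadditive ones \cite{ST13,FFGL13,CKST16}. In many markets, however, items are worth more together. An operator may need spectrum in adjacent regions, and an airline needs both a departure slot and an arrival slot. Such a bidder risks paying for part of a bundle that she fails to complete.

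Hassidim, Kaplan, Mansour and Nisan \cite{HKMN11} asked how much welfare this risk can destroy. For arbitrary valuations on $m$ items, they proved a lower bound of order $\sqrt m$ and an upper bound of order $m$. Feige et al.\ \cite{FFI15} later measured complementarity by the hierarchy MPH-$k$. They proved an upper bound of $2k$, hence $2m$ in general, and a lower bound of $k-1+1/k$ on instances with about $k^2$ items. To the best of our knowledge, neither the quadratic gap in $m$ nor the factor $2$ in $k$ has been narrowed since. We close both.

\subsection{Our Results}

The order $\sqrt m$ would have been a natural answer. A greedy auction with package bids achieves it \cite{LB10}, and communication lower bounds essentially prevent any simple auction from doing better \cite{Rou14}. In Section~\ref{sec:lower} we show that the PoA is instead at least $m$ (Theorem~\ref{thm:lower}). Up to a constant, this is the guarantee obtained by selling all the items as one lot.

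The instance has two bidders, each of whom wants all the items. Each bids almost nothing, except on one random item. The bundle is completed essentially only when they choose the same item, which has probability $1/m$.

We then find the leading constant in both settings.
\begin{itemize}
\item \textbf{Arbitrary valuations:} in Section~\ref{sec:upper} we prove that the PoA of Bayes--Nash equilibria is at most $m+O(m^{3/4})$ (Theorem~\ref{thm:upper}). The two-bidder instance is thus asymptotically the worst one.
\item \textbf{Bounded complements:} in Section~\ref{sec:mph} we give mixed Nash equilibria with three MPH-$k$ bidders and $O(k^3)$ items that lose a factor $2k-O(\sqrt k)$ (Theorem~\ref{thm:mph}). The bound $2k$ is thus asymptotically tight.
\end{itemize}

\subsection{Technical Ideas and Related Work}

Our work has parallels with the analysis of \textbf{first-price procurement} by Palazzotto and Cristi \cite{PC26}. Extending a construction of Baye and Morgan \cite{BM99}, they make all suppliers indifferent over a common interval of bids. The indifference conditions leave a parameter free, and in the limit of that parameter the allocation ignores the costs. They also study a secret \emph{phantom bid}, and show that one which seldom rejects must leave a large monopoly profit.

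Both ideas have analogues in item bidding. Here the counterpart of the phantom bid is supplied by an opponent, and its location is secret as well as its height. The indifference conditions again leave a parameter free, and in the limit almost all the value is lost. Our upper bound argument resembles the second idea. A high bid on a rarely contested item pays off only if the bidder would gain a lot from some opponent's absence. That opponent must then spend a lot to keep her out.

Our constructions borrow from work on \textbf{mixed equilibria with complements}. The distribution $F_r$ below, and the distribution $Y$ of Section~\ref{sec:mph}, come from the AND--OR game of \cite{HKMN11}, which loses a factor of about $\sqrt m$. Szentes \cite{Sze07} found a continuum of symmetric equilibria for two bidders and two items, and for $m=2$ our family is of the same kind. Pure equilibria, when they exist, are efficient \cite{Bik99,HKMN11}. A linear loss is known for a different format, in which package bids are accepted so as to maximize their sum \cite{HHT23}.

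Most \textbf{upper bounds on the PoA} are proved by smoothness \cite{ST13,RST17}, and so they also hold when bids are correlated. Remark~\ref{rem:cce} shows that such bounds cannot go below $2m-2$. Our proof uses the independence of the bids, as do the single-item analyses of \cite{HTW18,JL23}, although the argument is different.

\section{Model}

There are $m\ge2$ items and finitely many bidders. Bidder $i$ has a monotone valuation $v_i:2^{[m]}\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. The valuations are private and independent, and have finite expectations. Each bidder submits a bid $b_{ij}\ge0$ for every item $j$. Item $j$ is sold to a highest bidder at the price $P_j:=\max_i b_{ij}$. Ties on an item are broken by a possibly random rule that looks only at the bids for that item. A bidder's utility is her value for the set $W_i$ that she wins, minus her payments.

In a \emph{Bayes--Nash equilibrium}, bidders randomize independently, and almost surely each bid vector maximizes the expected utility of its bidder given her valuation. With deterministic valuations this is a \emph{mixed Nash equilibrium}. We write
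\[
\SW:=\E\sum_i v_i(W_i),\qquad
\OPT:=\E\max_{S_1,S_2,\dots\text{ disjoint}}\ \sum_i v_i(S_i).
\]
Bidding zero gives nonnegative utility, so both the expected revenue and the sum of the expected utilities are at most $\SW$. The PoA of a class of valuations is the supremum of $\OPT/\SW$ over instances, tie-breaking rules and equilibria.

A valuation is \emph{MPH-$k$} if it is a pointwise maximum of functions $W\mapsto\sum_{e\subseteq W}a_e$, where $a_e\ge0$ and $a_e=0$ whenever $|e|>k$. Every monotone valuation is MPH-$m$. The only earlier result that we use is the following: with MPH-$k$ valuations, every Bayes--Nash equilibrium has $\OPT\le2k\cdot\SW$ \cite{FFI15}.

For $r\ge2$, define the distribution function
\[
F_r(x):=\frac{(r-1)x}{r-x}\quad(0\le x\le1),\qquad F_r(x):=1\quad(x>1).
\]
It is continuous, satisfies $F_r(x)\le x$, and satisfies $F_r(x)\ge(1-1/r)x$ on $[0,1]$. Moreover,
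\begin{equation}\label{eq:F}
F_r(x)\ \le\ x\Bigl(1-\frac1r+\frac{F_r(x)}r\Bigr),\qquad\text{with equality for }x\in[0,1].
\end{equation}
The right side is the expected payment of a bid $x$ on an item that, with probability $1/r$, carries a competing bid drawn from $F_r$, and is otherwise free.

\section{The Auction Can Lose a Factor $m$}\label{sec:lower}

Consider a bidder who needs every item, and whose opponent hides one high bid. Raising her own bid on an item helps only if the hidden bid is there, but she pays for the raise almost surely. We choose the distribution of the hidden bid so that these two effects cancel on each item separately. She is then willing to hide a single high bid herself.

\begin{lemma}\label{lem:family}
Let two bidders have value $m$ for the set of all items and $0$ for every other set. For every $\delta\in(0,1)$ and every tie-breaking rule, there is a mixed Nash equilibrium with $\SW\le1+2m\delta$.
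\end{lemma}

\begin{proof}
Let $G(x):=\min\{x/\delta,1\}$ and $F(x):=G(x)F_m(x)$. The function $F$ is a continuous distribution function, strictly increasing on $[0,1]$. Each bidder draws $t$ uniformly from $(0,1)$. She bids the \emph{spike} $s=F^{-1}(t)$ on a uniformly random item, and the \emph{base} $y=\delta t$ on all the others. Thus $s$ has distribution $F$ and $y$ has distribution $G$. Since $F\le G$, we have $y\le s$.

Fix a bidder, and let $t',s',y'$ be the draws of her opponent. His bid on any given item has the continuous distribution
\[
H(x):=\Bigl(1-\frac1m\Bigr)G(x)+\frac{F(x)}m,
\]
so ties have probability zero. Multiplying \eqref{eq:F} by $G(x)$ gives $F(x)\le xH(x)$, with equality on $[0,1]$.

Suppose that she bids $(x_1,\dots,x_m)$. To win every item she must beat his spike, which happens with probability $\frac1m\sum_jF(x_j)$. Her expected utility is therefore at most
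\begin{equation}\label{eq:sep}
\sum_{j=1}^m\bigl(F(x_j)-x_jH(x_j)\bigr)\ \le\ 0.
\end{equation}
Now let her use a bid vector from her strategy. If one of her bids beats $s'$, then $s>s'$. Hence $t>t'$ and $y>y'$, so she also wins all the other items. Her utility then equals the left side of \eqref{eq:sep}, which is zero because all her bids lie in $[0,1]$. So the profile is an equilibrium.

A bidder wins every item only if the two spikes are on the same item, or her base exceeds the opponent's spike. The first event has probability $1/m$. For each bidder, the second has probability at most $F(\delta)\le\delta$. Hence $\SW\le m(1/m+2\delta)$.
\end{proof}

\begin{theorem}\label{thm:lower}
With $m$ items, the PoA is at least $m$. This holds for mixed Nash equilibria with two identical single-minded bidders, under every tie-breaking rule.
\end{theorem}

\begin{proof}
The instance of Lemma~\ref{lem:family} has $\OPT=m$. Let $\delta\to0$.
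\end{proof}

\begin{remark}
The base bids cannot simply be set to zero, because both bidders would then want to win the ties. Drawing the base and the spike from the same quantile gives the cheap items to whoever has the higher spike, so nobody gains by raising her base alone.
\end{remark}

\section{No Equilibrium Loses Much More}\label{sec:upper}

In Section~\ref{sec:lower}, one spike of expected height about $1/2$ is enough to deter a bidder of value $m$. This is the source of the bound $2m$. The equilibrium spends twice as much, because a second spike is needed to make the first one worthwhile. We now show that this second expense is unavoidable.

Fix a Bayes--Nash equilibrium, and rescale so that $\SW\le1$. Set $\eta:=m^{-1/4}$, so that $\eta^{-3}=m\eta$. We assume $m\ge256$, that is, $\eta\le1/4$. The constants in $O(\cdot)$ are absolute.

\subsection{Quiet items and light plays}

We first set aside the few items that are often expensive, and the rare bids that win a lot.

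\begin{definition}
Item $j$ is \emph{quiet} if $\Pr[P_j>\eta]\le\eta$, and \emph{busy} otherwise. A \emph{play} of bidder $i$ is a pair $(v,b)$ of a valuation and a bid vector. It is \emph{light} if $b$ is a best response for $v$ and the expected value of the set won by $b$ is at most $1/\eta$. Otherwise it is \emph{heavy}. Let $h_j$ be the supremum of the bids on item $j$ in light plays of all bidders, with $\sup\emptyset:=0$.
\end{definition}

Call a bid \emph{large} if it exceeds $\eta$ on a quiet item, or exceeds $1/\eta$ on any item. We use four facts.
\begin{enumerate}
\item[(a)] There are at most $\eta^{-2}$ busy items, since each brings expected revenue above $\eta^2$.
\item[(b)] Some bidder makes a heavy play with probability at most $\eta$, and some bid exceeds $1/\eta$ with probability at most $\eta$. Both follow from Markov's inequality, applied to the welfare and to the revenue.
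\item[(c)] A large bid wins its item with probability at least $1-\eta$. This follows from the definition of a quiet item and from (b).
\item[(d)] A light play has expected utility and expected payment at most $1/\eta$. By (c), its large bids sum to at most $2/\eta$. In particular, $h_j\le2/\eta$ for every $j$.
\end{enumerate}

\begin{lemma}\label{lem:opt}
$(1-\eta)\OPT\le1+\sum_jh_j$.
\end{lemma}

\begin{proof}
Let $u_i(v_i)$ be the best-response utility of bidder $i$. For any set $S$, she can bid $h_j+\varepsilon$ on each $j\in S$ and zero elsewhere. She then wins all of $S$ whenever the other plays are light. By (b), letting $\varepsilon\to0$,
\[
u_i(v_i)\ \ge\ (1-\eta)v_i(S)-\sum_{j\in S}h_j.
\]
This holds for every $S$. Apply it to the sets of an optimal allocation, sum over $i$, and use $\sum_i\E u_i(v_i)\le1$.
\end{proof}

\subsection{The cost of sustaining high bids}

Let $\rho_\ell$ be the expected payment that bidder $\ell$ makes in light plays, counting heavy plays as zero. Let $\rho:=\max_\ell\rho_\ell\le1$. For a play $(v,b)$ of bidder $i$ and an opponent $\ell$, define
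\[
W^\ell:=\{j:\ b_j\ge b_{i'j}\text{ for all }i'\notin\{i,\ell\}\}.
\]
This is the set that she would win if $\ell$ were absent and ties went her way. It contains the set that she actually wins, and it is independent of the play of $\ell$.

The next lemma says that $\ell$ can withhold a large value from her only by spending a lot. Its proof, in Appendix~\ref{app:absent}, lets bidder $i$ raise all her bids to a common level.

\begin{lemma}\label{lem:absent}
There is a number $\omega=m\bigl(2\rho+O(\eta)\bigr)$ such that $\E\,v(W^\ell)\le\omega$ for every light play $(v,b)$ of every bidder $i$ and every $\ell\ne i$.
\end{lemma}

Since little is at stake in any one collision with an opponent, a high bid is worthwhile only if collisions are frequent enough.

\begin{lemma}\label{lem:contest}
Let $(v,b)$ be a light play of bidder $i$, let $j$ be quiet, and let $\eta<x<b_j$. Then
\[
(1-\eta)(b_j-x)\ \le\ \omega\sum_{\ell\ne i}\Pr[x\le b_{\ell j}\le b_j].
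\]
\end{lemma}

\begin{proof}
Let her lower her bid on $j$ to $x$. This does not affect the other items, and it never increases her payment. With probability at least $1-\eta$, all competing bids on $j$ are below $x$, and she saves $b_j-x$.

She loses value only if some opponent $\ell$ has $b_{\ell j}\in[x,b_j]$, and then she loses at most $v(W^\ell)$. As $W^\ell$ is independent of $b_{\ell j}$, Lemma~\ref{lem:absent} bounds her expected loss by the right side of the claim. The deviation is not profitable, so the claim follows.
\end{proof}

We now combine the two lemmas. The value at stake is at most about $2m\rho$. The collisions must be paid for out of the remaining revenue $1-\rho$. The product $\rho(1-\rho)$ is largest when the revenue is split evenly, as it is in Section~\ref{sec:lower}.

\begin{theorem}\label{thm:upper}
With $m$ items and arbitrary independent monotone valuations, every Bayes--Nash equilibrium satisfies
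\[
\OPT\le\bigl(m+O(m^{3/4})\bigr)\SW.
\]
Consequently, the PoA is $(1+o(1))m$.
\end{theorem}

\begin{proof}
For $m<256$, use the bound $2m$. Otherwise, by scaling, it suffices to show that $\SW\le1$ implies $\OPT\le m(1+O(\eta))$.

Number the bidders so that $\rho_1=\rho$. Call a bid \emph{counted} unless it belongs to a light play of bidder $1$. Let $\nu_j(I)$ be the expected number of counted bids on item $j$ that lie in the set $I$. We claim that, for every quiet $j$,
\begin{equation}\label{eq:tail}
\omega\,\nu_j\bigl([x,\infty)\bigr)\ \ge\ (1-\eta)(h_j-x)\qquad\text{for }\eta<x<h_j.
\end{equation}

Let $g\le h_j$ be the supremum of the bids of bidder $1$ on $j$ in light plays. If $x>g$, then every bid in $[x,\infty)$ is counted. Applying Lemma~\ref{lem:contest} to light plays whose bids on $j$ tend to $h_j$ gives \eqref{eq:tail}.

Suppose now that $x\le g$. Letting the lower endpoint decrease to $g$ in the case just proved gives
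\[
\omega\,\nu_j\bigl((g,\infty)\bigr)\ \ge\ (1-\eta)(h_j-g),
\]
which is also trivially true if $g=h_j$. All bids of the opponents of bidder $1$ are counted. So Lemma~\ref{lem:contest}, applied to her light plays with bids tending to $g$, gives
\[
\omega\,\nu_j\bigl([x,g]\bigr)\ \ge\ (1-\eta)(g-x),
\]
which is also trivially true if $x=g$. Adding the two inequalities proves \eqref{eq:tail}.

Let $p_j$ be the expected payment made by counted bids on item $j$. The integral $\int_\eta^\infty\nu_j([x,\infty))\,dx$ is at most the expected sum of the counted bids on $j$ that exceed $\eta$. By (c), this is at most $p_j/(1-\eta)$. Integrating \eqref{eq:tail} therefore gives
\[
(h_j-\eta)_+^2\ \le\ \frac{2\omega p_j}{(1-\eta)^2}.
\]
The revenue is at most $1$, and the uncounted bids pay $\rho$, so $\sum_jp_j\le1-\rho$. Hence
\[
\sum_{j\text{ quiet}}(h_j-\eta)_+^2\ \le\ m\bigl(4\rho(1-\rho)+O(\eta)\bigr)\ \le\ m\bigl(1+O(\eta)\bigr).
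\]
By the Cauchy--Schwarz inequality, $\sum_{j\text{ quiet}}h_j\le m(1+O(\eta))$. By (a) and (d), the busy items add at most $2\eta^{-3}=2m\eta$. Lemma~\ref{lem:opt} now gives the upper bound, and Theorem~\ref{thm:lower} gives the matching lower bound.
\end{proof}

\begin{remark}\label{rem:cce}
Theorem~\ref{thm:upper} fails for coarse correlated equilibria, in which the bids may be correlated and only fixed deviations must be unprofitable. Let two bidders want all the items, with values $m$ and $c:=\frac{m}{2(m-1)}+m\varepsilon\le m$. Draw a uniform item and a uniform $s\in[0,\frac m{m-1}]$. The first bidder bids $s$ on that item and zero elsewhere. The second bids $\varepsilon$ more on every item. Both have expected utility zero.

In a fixed deviation, a bid $x$ that does not exceed the opponent's base never beats his spike. A higher bid is paid with probability at least $1-1/m$, and it meets and beats the spike with probability at most $(m-1)x/m^2$. As both values are at most $m$, no deviation is profitable. The ratio $m/c$ tends to $2m-2$ as $\varepsilon\to0$.
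\end{remark}

\section{Bounded Complements and a Secret Signal}\label{sec:mph}

One might expect Theorem~\ref{thm:upper} to extend to a bound of $(1+o(1))k$ for MPH-$k$ valuations. It does not. When there are many bundles, they can share the cost of making the spikes worthwhile.

In our instance, an \emph{owner} values many disjoint blocks of $k$ items, and a \emph{blocker} puts a spike in each. The owner contests only one random block. She also takes a pair of \emph{signal} items that identifies this block. The signal items left to the blocker are useful only together with an item of the contested block. Not knowing which block it will be, the blocker defends all of them. A third bidder, the \emph{rival}, occasionally bids for all the signal items, which makes the owner's bids on them worthwhile.

\begin{definition}[Signal instance]\label{def:signal}
Let $k\ge8$, and set
\[
q:=\lfloor k/2\rfloor,\quad N:=q^2,\quad \zeta:=16q,\quad \gamma:=1-\frac1{\sqrt q},\quad V:=2\zeta\sqrt q.
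\]
The set $\Sigma$ of signal items consists of two groups of $q$ items. A \emph{pair} is a set $T$ with one item from each group. For each of the $N$ pairs there is a block $S_T$ of $k$ further items. The values for a set $W$ are as follows.
\begin{itemize}
\item The owner gets $k$ for each block contained in $W$, plus $V$ if $W$ contains a pair.
\item The blocker gets $N/\gamma$ if, for some pair $T$, the set $W$ contains $\Sigma\setminus T$ and an item of $S_T$. Otherwise she gets $0$.
\item The rival gets $2q\zeta$ if $\Sigma\subseteq W$, and $0$ otherwise.
\end{itemize}
Ties are resolved in favour of the blocker.
\end{definition}

All three valuations are MPH-$k$. The owner's is a maximum over the choice of a pair. The blocker's is a maximum over sets of size $2q-1\le k$. The rival wants a single set of size $2q\le k$.

\begin{lemma}\label{lem:signal}
The following strategies form a mixed Nash equilibrium of the signal instance. All draws are independent, and all bids not mentioned are zero.
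\begin{itemize}
\item The owner picks a uniform pair $T$. She bids $a\sim F_N$ on every item of $S_T$, and bids $z$ on both items of $T$, where $z/\zeta\sim F_q$.
\item In each block, the blocker picks a uniform item and bids an amount drawn from $F_k$.
\item The rival bids $y$ on every signal item, where $y$ has distribution function $Y(y):=\frac{V-2\zeta}{V-2y}$ on $[0,\zeta]$. Its only atom is at zero and has mass $\gamma$.
\end{itemize}
The blocker's expected value in this equilibrium is at most $\frac N2(1+\frac1k)$.
\end{lemma}

The proof, in Appendix~\ref{app:signal}, applies \eqref{eq:F} three times, with $r=k$, $r=q$ and $r=N$.

\begin{theorem}\label{thm:mph}
The PoA for MPH-$k$ valuations lies between $2k-O(\sqrt k)$ and $2k$. The lower bound holds for mixed Nash equilibria with three bidders and $O(k^3)$ items.
\end{theorem}

\begin{proof}
The upper bound is due to \cite{FFI15}. For the lower bound, take the equilibrium of Lemma~\ref{lem:signal}. The owner wins at most one block, so her value is at most $k+V$. The rival wins nothing when $y=0$, so his expected value is at most $2q\zeta(1-\gamma)=V$. Since $V=32q^{3/2}$,
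\[
\SW\ \le\ \frac{q^2}2\Bigl(1+\frac1k\Bigr)+k+64q^{3/2}
\ =\ \frac{q^2}2\bigl(1+O(k^{-1/2})\bigr).
\]
Giving all the blocks to the owner shows that $\OPT\ge kq^2$. The instance has $kq^2+2q$ items.
\end{proof}

\section{Conclusion}

With arbitrary valuations, simultaneous first-price auctions have PoA $(1+o(1))m$. In the worst case they are therefore quadratically less efficient than greedy auctions with package bids. For MPH-$k$ valuations, the PoA is $(2-o(1))k$. In both cases the loss comes from high bids at secret locations, and the leading constant depends on how cheaply those bids can be made worthwhile.

We have not determined the lower-order terms. In particular, we do not know whether the PoA of mixed Nash equilibria is exactly $m$, or how many items are needed before the ratio for MPH-$k$ approaches $2k$.

Our results also concern only the worst equilibrium. The instance of Section~\ref{sec:lower} has an efficient one as well, in which the bidders bid $1$ on every item and ties favour the same bidder throughout. It would be interesting to know whether the best equilibrium can also lose a linear factor.

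\subsection*{AI Disclosure}
The results and the text of this paper were produced by an AI model. The proofs have not been refereed or machine-checked.

\begin{thebibliography}{HKMN11}
\bibitem[BM99]{BM99} M.~Baye and J.~Morgan. A folk theorem for one-shot Bertrand games. \emph{Economics Letters} 65, 1999.
\bibitem[Bik99]{Bik99} S.~Bikhchandani. Auctions of heterogeneous objects. \emph{Games and Economic Behavior} 26, 1999.
\bibitem[CKST16]{CKST16} G.~Christodoulou, A.~Kov\'acs, A.~Sgouritsa and B.~Tang. Tight bounds for the price of anarchy of simultaneous first-price auctions. \emph{ACM Transactions on Economics and Computation}, 2016.
\bibitem[FFI+15]{FFI15} U.~Feige, M.~Feldman, N.~Immorlica, R.~Izsak, B.~Lucier and V.~Syrgkanis. A unifying hierarchy of valuations with complements and substitutes. \emph{AAAI}, 2015.
\bibitem[FFGL13]{FFGL13} M.~Feldman, H.~Fu, N.~Gravin and B.~Lucier. Simultaneous auctions are (almost) efficient. \emph{STOC}, 2013.
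\bibitem[HHT23]{HHT23} J.~Hartline, D.~Hoy and S.~Taggart. Robust analysis of auction equilibria. arXiv:2310.03702, 2023.
\bibitem[HKMN11]{HKMN11} A.~Hassidim, H.~Kaplan, Y.~Mansour and N.~Nisan. Non-price equilibria in markets of discrete goods. \emph{EC}, 2011.
\bibitem[HTW18]{HTW18} D.~Hoy, S.~Taggart and Z.~Wang. A tighter welfare guarantee for first-price auctions. \emph{STOC}, 2018.
\bibitem[JL23]{JL23} Y.~Jin and P.~Lu. First price auction is $1-1/e^2$ efficient. \emph{Journal of the ACM}, 2023.
\bibitem[LB10]{LB10} B.~Lucier and A.~Borodin. Price of anarchy for greedy auctions. \emph{SODA}, 2010.
\bibitem[PC26]{PC26} S.~Palazzotto and A.~Cristi. At what cost? (In)efficiency in first-price procurement auctions. arXiv:2611.03386, 2026.
\bibitem[Rou14]{Rou14} T.~Roughgarden. Barriers to near-optimal equilibria. \emph{FOCS}, 2014.
\bibitem[RST17]{RST17} T.~Roughgarden, V.~Syrgkanis and \'E.~Tardos. The price of anarchy in auctions. \emph{Journal of Artificial Intelligence Research} 59, 2017.
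\bibitem[ST13]{ST13} V.~Syrgkanis and \'E.~Tardos. Composable and efficient mechanisms. \emph{STOC}, 2013.
\bibitem[Sze07]{Sze07} B.~Szentes. Two-object two-bidder simultaneous auctions. \emph{International Game Theory Review} 9, 2007.
\end{thebibliography}

\appendix

\section{Proofs for Sections~\ref{sec:upper} and~\ref{sec:mph}}

\subsection{Proof of Lemma~\ref{lem:absent}}\label{app:absent}

\begin{proof}
Write $w:=\E\,v(W^\ell)$, and assume $w>0$. For $t\ge\eta$, let $Q(t)$ be the probability that the play of $\ell$ is light and bids more than $t$ on some quiet item. By (c), when her highest bid on a quiet item exceeds $\eta$, she pays it with probability at least $1-\eta$. Therefore
\begin{equation}\label{eq:pay}
\rho\ \ge\ \rho_\ell\ \ge\ (1-\eta)\int_\eta^\infty Q(t)\,dt.
\end{equation}

Fix $t\ge\eta$. Let bidder $i$ deviate to $\max\{b_j,t\}+\varepsilon$ on the quiet items, and to $\max\{b_j,1/\eta\}+\varepsilon$ on the busy ones. By (a) and (d), these bids sum to at most
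\[
mt+\eta^{-3}+2/\eta+m\varepsilon.
\]
She wins all of $W^\ell$ whenever $\ell$ bids at most $t$ on every quiet item and at most $1/\eta$ on every busy item. This event depends only on the play of $\ell$, so it is independent of $W^\ell$. By (b), its probability is at least $1-2\eta-Q(t)$.

Her best-response utility is at most $1/\eta$. Letting $\varepsilon\to0$, we obtain
\[
w\bigl(1-2\eta-Q(t)\bigr)\ \le\ mt+\eta^{-3}+3/\eta\ \le\ m(t+2\eta),
\]
where we used $\eta^{-3}=m\eta$ and $3/\eta\le m\eta$. With $\bar w:=(1-2\eta)w/m$, this reads
\[
Q(t)\ \ge\ (1-2\eta)\Bigl(1-\frac{t+2\eta}{\bar w}\Bigr).
\]
Integrating the positive part of the right side gives
\[
\int_\eta^\infty Q(t)\,dt\ \ge\ (1-2\eta)\frac{(\bar w-3\eta)_+^2}{2\bar w}\ \ge\ (1-2\eta)\Bigl(\frac{\bar w}2-3\eta\Bigr).
\]
Together with \eqref{eq:pay}, this yields
\[
w\ \le\ \omega:=\frac m{1-2\eta}\Bigl(\frac{2\rho}{(1-\eta)(1-2\eta)}+6\eta\Bigr).
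\]
Since $\rho\le1$ and $\eta\le1/4$, we have $\omega=m(2\rho+O(\eta))$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:signal}}\label{app:signal}

\begin{proof}
Since $q\ge4$, we have $\gamma\ge1/2$. On $(0,\zeta)$, the density of $Y$ is at most $2/(V-2\zeta)=1/(\gamma\zeta\sqrt q)\le1/\zeta$. Hence
\begin{equation}\label{eq:Y}
Y(y)\ \le\ \gamma+y/\zeta\qquad\text{for all }y\ge0.
\end{equation}
Each signal item lies in the owner's pair with probability $1/q$. No bid distribution has an atom above zero, so ties matter only at zero, where the blocker wins. We check the three bidders in turn.

\emph{The owner.} Her utility is a sum of one term for each block and one term for $\Sigma$, so we may treat them separately.

Suppose that she bids $(x_j)$ in a block. To win the block she must beat the blocker's spike, so her expected value is at most $k\cdot\frac1k\sum_jF_k(x_j)$. Her expected payment is $\sum_jx_j(1-1/k+F_k(x_j)/k)$. By \eqref{eq:F}, her utility from the block is at most zero. It equals zero when she bids a common amount in $[0,1]$ on the whole block, as her strategy does in every block.

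Suppose that she bids $(x_c)$ on $\Sigma$, and let $z:=\max_T\min_{c\in T}x_c$. If $z=0$, she wins no pair. If $z>0$, she wins a pair with probability $Y(z)$, and then pays at least $2z$. So her utility from $\Sigma$ is at most $V-2\zeta$, because $(V-2z)Y(z)$ equals this number for $z\le\zeta$ and is smaller for $z>\zeta$. Her strategy attains it.

\emph{The rival.} Block items are worthless to him. Suppose that he bids $(x_c)$ on $\Sigma$. To win $\Sigma$ he must beat $z$ on both items of the owner's pair. The probability of this is at most the average of the two separate probabilities, which is $\frac1{2q}\sum_cF_q(x_c/\zeta)$. His expected value is thus at most $\zeta\sum_cF_q(x_c/\zeta)$. His expected payment is
\[
\sum_cx_c\Bigl(1-\frac1q+\frac{F_q(x_c/\zeta)}q\Bigr).
\]
By \eqref{eq:F}, his utility is at most zero. It equals zero for every common bid in $[0,\zeta]$.

\emph{The blocker.} Fix any bid vector. Let $s_T$ be its highest bid in $S_T$, let $(x_c)$ be its bids on $\Sigma$, and let $X:=\sum_cx_c$. By \eqref{eq:F}, her expected payment on the blocks is at least
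\[
\sum_Ts_T\Bigl(1-\frac1N+\frac{F_N(s_T)}N\Bigr)\ \ge\ \sum_TF_N(s_T).
\]
She wins a signal item whenever it is outside the owner's pair and $y=0$. So her expected payment on $\Sigma$ is at least $(1-1/q)\gamma X\ge3X/8$.

Let $T$ be the owner's pair. If the blocker wins no item of $T$, then she can hold $\Sigma\setminus T'$ only for $T'=T$. Hence she has positive value only in one of two events.
\begin{enumerate}
\item She wins an item of $T$. This has probability at most $\frac1q\sum_cF_q(x_c/\zeta)\le X/(q\zeta)$.
\item She wins $\Sigma\setminus T$ and an item of $S_T$. Given $T$, this has probability at most $F_N(s_T)\,Y(\min_{c\notin T}x_c)$. The minimum is at most $X/(2q-2)\le X/q$. By \eqref{eq:Y}, the probability is at most $\gamma F_N(s_T)+X/(q\zeta)$.
\end{enumerate}
Averaging over $T$, her expected value is at most
\[
\frac N\gamma\Bigl(\frac\gamma N\sum_TF_N(s_T)+\frac{2X}{q\zeta}\Bigr)\ \le\ \sum_TF_N(s_T)+\frac X4.
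\]
Her utility is therefore at most zero.

Under her strategy, $X=0$, and each block contains one bid $s_T\in[0,1]$ and otherwise zeros. She has positive value exactly when $y=0$ and $s_T\ge a$ for the owner's pair $T$. Her expected value and her expected payment then both equal $\sum_TF_N(s_T)$, so her strategy is a best response. Finally, $F_N(s)\le s$, and for $s\sim F_k$,
\[
\E\,s=\int_0^1\bigl(1-F_k(x)\bigr)\,dx\ \le\ \frac12\Bigl(1+\frac1k\Bigr).
\]
This gives the stated bound on her expected value.
\end{proof}

\end{document}
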